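# Saddlepoint approximation for Student's $t$-statistic over the whole range of thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing, Shao and Zhou (2004) stated a Lugannani–Rice formula for the tail $P(\overline X/\overline V_n\ge b)$ of a self-normalized sum, for fixed $b\in(0,1)$ and without moment conditions. We show that the formula can fail, even for a mixture of two Normal laws, because the saddlepoint may be multiple or degenerate. We replace it by a one-dimensional integral whose relative error is $O(1/n)$ under Cramér's condition alone. Under mild conditions that allow Cauchy tails, the error is $O(1/(nb^2))$ uniformly as $b$ approaches $0$ or $1$. With a finite fourth moment and a density $f$ such that $xf(x)$ is bounded, we obtain relative error $O(1/n)$ uniformly over all $0<b<1$. First-order versions hold with no smoothness condition.

## 1. Introduction

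Saddlepoint approximations are valued because they control relative error, which is what matters for small $p$-values. Daniels and Young (1991) obtained one for Student's $t$-statistic when $X^2$ has an exponential moment. Jing, Shao and Zhou (2004), cited below as JSZ, observed that the relevant exponential tilt exists for every distribution, and stated the approximation with no moment condition. Zhou and Jing (2006) treated strongly nonlattice variables, and Zhou (2004) considered lattice variables. Borovkov (2025) derived exact first-order asymptotics at a fixed $b$, assuming a unique and nondegenerate dominating point.

A fixed $b$ corresponds to a threshold of order $\sqrt n$ for the $t$-statistic. Smaller thresholds are the subject of Cramér-type theorems [Jing, Shao and Wang (2003), Wang (2005), Gao, Shao and Shi (2022)]. These use moment conditions and cover zones much narrower than $b=o(1)$. For heavy tails and $b\to0$, Shao (1997) and Jing, Shao and Zhou (2008) found the logarithmic asymptotics. For $b\to1$ at a restricted rate, Chi (2007) studied ratios of tail probabilities and discovered the role of the function $xf(x)$.

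This paper makes three contributions.

1. It shows that Theorem 4.1 of JSZ is false as stated, and determines exactly when its conclusion holds.
2. It gives an approximation with the same relative error that needs no uniqueness, no nondegeneracy and no integrable characteristic function.
3. It extends the approximation to both ends of the range of $b$, and shows that neither end can be reached without some further assumption.

Section 2 formulates the problem and Section 3 fixes notation. The results are in Section 4, the counterexamples in Section 5 and the proofs in Section 6. The Appendix contains the estimates for the tilted distributions.

## 2. Formulation of the problem

Let $X,X_1,X_2,\dots$ be i.i.d. with law $F$. Throughout we assume that
$$P(X>0)>0,\qquad\text{and either } EX=0 \text{ or } EX^2=\infty. \tag{2.1}$$
Write $S_n=\sum_{i\le n}X_i$, $V_n^2=\sum_{i\le n}X_i^2$, $\overline X=S_n/n$ and $\overline V_n=V_n/\sqrt n$. With the convention $0/0=0$, put
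$$P_n(b)=P(\overline X/\overline V_n\ge b),\qquad 0<b<1.$$
For Student's statistic $T_n$, the event $\{T_n\ge y\}$ corresponds to $b^2=y^2/(n-1+y^2)$. In particular, $1/(nb^2)\le 1/n+1/y^2$.

Theorem 4.1 of JSZ asserts the following. If

(C1) the characteristic function of $(X,X^2)$ lies in $L^p(\mathbb R^2)$ for some finite $p>1$,

then for each fixed $b$,
$$P_n(b)=1-\Phi(\sqrt n w)-\frac{\phi(\sqrt n w)}{\sqrt n}\Big(\frac1w-\frac1v+O(n^{-1})\Big), \tag{2.2}$$
with $w$ and $v$ as in (3.1) below. We write $LR_n(b)$ for the right side without the error term.

The proof of (2.2) relies on uniqueness of the saddlepoint (their Lemma A.6). The first equality in their (A.15) interchanges a supremum and an infimum, which is not valid in general. We therefore ask: *what is the correct approximation for a general $F$, and for which thresholds does it hold?*

## 3. Notation and brief review

Set $\beta=b^2$, $\varepsilon=1-b^2$, $x=b\sqrt n$ and $N=x^2$. For $\theta>0$ let
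$$\xi_\theta=2\theta X-\theta^2X^2=1-(1-\theta X)^2,\qquad Z_\theta=2\theta S_n-\theta^2V_n^2 .$$
As in Shao (1997), $\{S_n>xV_n\}=\bigcup_\theta\{Z_\theta>N\}$. Since $\xi_\theta\le1$, the function $\kappa(t,\theta)=\log Ee^{t\xi_\theta}$ is finite for $t\ge0$. It is analytic for $t,\theta>0$. Define
$$J(\theta)=J(\theta,\beta)=\sup_{t\ge0}\{t\beta-\kappa(t,\theta)\},\qquad I=I(\beta)=\inf_{\theta>0}J(\theta).$$

By (2.1), $E\xi_\theta\in[-\infty,0)$, and the open set $U=\{\theta:P(\xi_\theta>\beta)>0\}$ is nonempty. The equation $\kappa_t(t,\theta)=\beta$ has a root $t(\theta)>0$ exactly when $\theta\in U$. The root is unique, and $J$ is analytic on $U$. Let $\tilde E$ denote expectation under the tilted law $e^{t\xi_\theta-\kappa}\,dF$ with $t=t(\theta)$, and let $\sigma^2(\theta)=\kappa_{tt}(t(\theta),\theta)$.

At a minimizer $\theta$ of $J$, put
$$w=\sqrt{2I},\qquad v=b^{-1}\theta\,\sigma(\theta)\sqrt{t(\theta)J''(\theta)/2}. \tag{3.1}$$
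These are the quantities of JSZ. Indeed, at a critical point $\tilde E\,\theta X=\tilde E\,\theta^2X^2=\beta$, so $(\hat s_0,\hat t_0,a_0)=(2t\theta,-t\theta^2,\beta/\theta)$ solves their equations (3.6). If $\Delta$ is the tilted covariance matrix of $(X,X^2)$, then $J''=-\kappa_{\theta\theta}+\kappa_{t\theta}^2/\kappa_{tt}$ gives
$$\theta^2J''=2t\beta-4t^2\theta^6\det\Delta/\sigma^2 .$$
Hence $v^2=t^2\sigma^2-2t^3\theta^6\det\Delta/\beta$, which is $\hat t_0^2\Lambda_{aa}\det\Delta$ in their notation.

Our approximation does not select a minimizer. For a small fixed $\delta>0$, let $D(\delta)=\{\theta:J(\theta)\le I+\delta\beta\}$ and
$$\hat P_n(b)=\frac b\pi\int_{D(\delta)}\frac{e^{-nJ(\theta)}}{\sqrt{2t(\theta)}\,\sigma(\theta)}\,\frac{d\theta}\theta . \tag{3.2}$$
Each theorem about $\hat P_n$ holds for all sufficiently small $\delta$, and the proofs show that $D(\delta)\subset U$ for such $\delta$.

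Finally, let $M_j(\theta)=E[(\theta X)^j;|\theta X|\le1]$. We use three conditions.

- **(H1)** $\limsup_{|u_1|+|u_2|\to\infty}|Ee^{iu_1X+iu_2X^2}|<1$.
- **(H2)** $P(|\theta X|>1)+|M_1(\theta)|=O(M_2(\theta))$ as $\theta\to0$, and $\liminf_nP(S_n>0)>0$.
- **(H3)** On $(0,\infty)$, $F$ has a density $f$ such that $yf(y)$ is bounded.

Condition (H1) is Cramér's condition. It implies that the modulus is bounded away from $1$ outside every neighborhood of the origin. It follows from (C1), because a uniformly continuous $L^p$ function vanishes at infinity. It also holds whenever $F$ has an absolutely continuous component, since $(X_1+X_2,X_1^2+X_2^2)$ then has one.

The first part of (H2) defines the centered Feller class. Condition (H2) holds under

- **(H2′)** $S_n/a_n$ converges in law, for some $a_n>0$, to a nondegenerate law that charges $(0,\infty)$.

The Normal, centered exponential, $t_2$ and Cauchy laws, which are the examples in JSZ, satisfy all these conditions.

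## 4. Main results

**Theorem 4.1.** *Assume (H1), and let $B=[b_0,b_1]\subset(0,1)$. There are constants $C$ and $N_0$ such that*
$$\Big|\frac{P_n(b)}{\hat P_n(b)}-1\Big|\le\frac{C}{nb^2}\qquad\text{for all } b\in B \text{ with } nb^2\ge N_0. \tag{4.1}$$
*Under (H2) one may take $B=(0,b_1]$. Under (H3) one may take $B=[b_0,1)$. Under both one may take $B=(0,1)$.*

The next theorem has no smoothness assumption, and includes lattice variables.

**Theorem 4.2.** *(a) If the support of $F$ has at least three points, then $P_n(b)/\hat P_n(b)\to1$ for every $b\in(0,1)$ outside a countable set. There is no exceptional $b$ if every $\xi_\theta$ is nonlattice.*

*(b) Under (H2), $P_n(b)/\hat P_n(b)\to1$ whenever $b\to0$ and $nb^2\to\infty$.*

For fixed $b$ the integral can be evaluated.

**Theorem 4.3.** *Fix $b$. The function $J$ has finitely many minimizers $\theta_1,\dots,\theta_l$. At each $\theta_j$ it has a first nonvanishing derivative, of order $2k_j$ say. With $k=\max_j k_j$,*
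$$\hat P_n(b)\sim\frac{b\,\Gamma(\frac1{2k})}{\pi k}\,\frac{e^{-nI}}{n^{1/(2k)}}\sum_{j:k_j=k}\frac{\{(2k)!/J^{(2k)}(\theta_j)\}^{1/(2k)}}{\theta_j\sqrt{2t(\theta_j)}\,\sigma(\theta_j)} .$$
*Assume also (H1). If $k=1$ and $v_j$ is given by (3.1) at $\theta_j$, then*
$$P_n(b)=1-\Phi(\sqrt nw)-\frac{\phi(\sqrt nw)}{\sqrt n}\Big(\frac1w-\sum_{j=1}^l\frac1{v_j}+O(n^{-1})\Big).$$
*Formula (2.2) holds if and only if $l=k=1$.*

For small $b$ the original formula can be recovered, and uniformly.

**Theorem 4.4.** *Assume (H2′). There is $b_0>0$ such that $l=k=1$ for all $b\le b_0$. Moreover, $P_n(b)/LR_n(b)\to1$ whenever $b\to0$ and $nb^2\to\infty$. If the limit law is Normal, this convergence holds whenever $b\to0$ and $nb^2\ge1$. If (H1) also holds, the relative error is $O(1/(nb^2))$ uniformly for $b\le b_0$ and $nb^2\ge N_0$.*

**Theorem 4.5.** *Assume (H1) and $E|X|^r<\infty$, where $2<r\le4$. There are $b_0>0$ and $N_0$ such that*
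$$P_n(b)=LR_n(b)\{1+O(n^{-1}b^{r-4})\}$$
*uniformly for $b\le b_0$ and $nb^2\ge N_0$. If $r=4$ and $F$ has an absolutely continuous component, the relative error is $O(1/n)$ uniformly for $0<b\le b_0$.*

Theorems 4.1 and 4.5 together cover every threshold.

**Corollary 4.6.** *Assume (H3) and $EX^4<\infty$. Approximate $P_n(b)$ by $LR_n(b)$ for $b\le b_0$ and by $\hat P_n(b)$ for $b>b_0$. As $n\to\infty$, the relative error is $O(1/n)$ uniformly over $0<b<1$.*

We add two remarks.

1. Lower tails follow by replacing $X$ with $-X$. Two-point laws, which Theorem 4.2(a) excludes, reduce to binomial tails; see Borovkov (2025).
2. Examples 5.3 and 5.4 show that (H3) and (H2) cannot be omitted. We do not claim that these conditions, or the fourth moment, are necessary. Nor do we treat the exceptional $b$ of Theorem 4.2(a).

## 5. Examples

The first two examples have symmetric densities $f$ in the Schwartz class. Both satisfy (C1): the characteristic function of $(X,X^2)$ is $O(|u_2|^{-1/2})$ by van der Corput's lemma, and $O((1+|u_2|)/|u_1|)$ by integration by parts. Put $f_*(\theta)=\theta^{-1}f(1/\theta)$. The proof of Lemma A.4 shows that, as $b\to1$,
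$$e^{-J(\theta)}/\sqrt{2\pi e\varepsilon}\to f_*(\theta), \tag{5.1}$$
uniformly in $\theta$ and in the parameters used below.

**Example 5.1 (two saddlepoints).** Let $F=(1-p)\mathcal N(0,1)+p\,\mathcal N(0,100^2)$. For every $p\in[0,1]$ we have $f_*(0.1)<0.04$ and $\max f_*\ge\phi(1)/2>0.12$. Also, $f_*<0.04$ on $(0,0.1]$ when $p=0$, and on $[0.1,\infty)$ when $p=1$.

Fix $b$ close to $1$. The function $J$ is continuous in $(\theta,p)$ and tends to infinity as $\theta\to0$ or $\infty$, uniformly in $p$. Hence $\min_{\theta\le0.1}J-\min_{\theta\ge0.1}J$ is continuous in $p$. By (5.1) it changes sign, and $0.1$ is never a minimizer. So $l\ge2$ for some $p$.

By Theorem 4.3, whichever minimizer is used, either $v=0$ or $P_n(b)/LR_n(b)$ tends to a limit in $(1,\infty]$. Thus (2.2) fails.

**Example 5.2 (a degenerate saddlepoint).** Let $X$ be symmetric, and let $\log|X|$ have density proportional to $\exp(-y^4-\alpha_2y^2-\alpha_1y)$, with $\alpha_1,\alpha_2$ near $0$. Put $\theta=e^{-y}$. We have
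$$e^{-J(\theta)}=\sqrt\varepsilon\,\inf_{s>0}\int e^{s(1-u^2)}\,\theta^{-1}f\big((1-\sqrt\varepsilon u)/\theta\big)\,du .$$
By the implicit function theorem, $J+\frac12\log\varepsilon$ is smooth in $(\sqrt\varepsilon,y,\alpha_1,\alpha_2)$ near the origin. At $\varepsilon=0$ it equals $y^4+\alpha_2y^2+\alpha_1y$ plus a term free of $y$.

Its first three $y$-derivatives have a nonsingular Jacobian in $(y,\alpha_1,\alpha_2)$ at the origin. For each small $\varepsilon$ they therefore vanish together at a nearby point. The fourth derivative is positive on a fixed neighborhood, so by (5.1) this point is the unique global minimizer. Hence $k=2$ and
$$P_n(b)\sim Cn^{-1/4}e^{-nI}.$$
Here even the power of $n$ in (2.2) is wrong.

**Example 5.3 (failure as $b\to1$ without (H3)).** Let $X=1$ with probability $3/5$, and let $X$ be uniform on $[-2,-1]$ otherwise. Then $EX=0$, (H1) holds, and $P_n(b)\ge(3/5)^n$.

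For small $\varepsilon$, $U$ is the set where $\rho:=\varepsilon-(1-\theta)^2>0$. The variable $2\theta-\theta^2-\xi_\theta$ vanishes at the atom, lies in $[3,10]$ otherwise, and has tilted mean $\rho$. Therefore $\sigma^2\ge3\rho-\rho^2\ge2\rho$ and $\varepsilon\ge\rho\ge e^{-10t(\theta)}$. Since $\int_U\rho^{-1/2}d\theta=\pi$, we get
$$\hat P_n(b)\le C\{\log(1/\varepsilon)\}^{-1/2}.$$
For every $n$, this tends to $0$ as $b\to1$.

**Example 5.4 (failure as $b\to0$ without (H2)).** Let $\epsilon_n\to0$ be arbitrary. We construct a law satisfying (H1) such that, for every $\delta\le0.1$, the ratio $P_n(b)/\hat P_n(b)$ fails to tend to $1$ along a sequence with $b\ge\epsilon_n$, $b\to0$ and $nb^2\to\infty$.

First apply (3.2) to a Bernoulli($p$) law with $p$ small, whose Cramér rate function we call $\Lambda_p$. Take the two thresholds $n\beta=j+\frac14$ and $n\beta=j+\frac34$, where $j=\lfloor2np\rfloor$. On $U$ we have $J(\theta)=\Lambda_p(\beta/(2\theta-\theta^2))$, and $\Lambda_p(2p)<0.39p$. By Laplace's method, for each $\delta\le0.2$, the ratio of the two values of $\hat P_n$ tends to $e^{\Lambda_p'(2p)/2}>1.41$. The two exact probabilities are equal, and exponentially larger than $(1-p)^n$.

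Now let $X=a_k$ with probability $p_k$ for $k\ge1$, and let $X$ be standard Normal otherwise. Choose $p_k$, $n_k$ and $a_k$ in this order, with $p_ka_k^2\ge1$, so that $EX^2=\infty$. Fix $p=p_k$ and $n=n_k$. As $a_k\to\infty$ and $\sum_{i>k}p_i\to0$, the law of $X/a_k$ tends to Bernoulli($p$). Both $P_n$ and $\hat P_n$ are scale invariant, so we work with $X/a_k$.

Both exact probabilities come within $(1-p)^n+o(1)$ of their Bernoulli value. For bounded $\theta$, the function $\kappa$ converges to its Bernoulli counterpart, and its derivatives converge locally uniformly. Large $\theta$ do not enter $D(\delta)$: the bound $Ee^{t\xi_\theta}\le(1-p)e^t+pe^{t(2\theta-\theta^2)}$, with $t$ small, gives $J(\theta)\ge0.9p$ there. Thus $\hat P_n$ lies asymptotically between its Bernoulli values for $\delta/2$ and $2\delta$.

We can therefore arrange, for each $k$, that $\epsilon_{n_k}^2<p_k\le1/k$ and $n_kp_k\ge k$, that the ratio of the exact probabilities is below $1.1$, and that the ratio of the approximations exceeds $1.3$ for all $\delta\in[1/k,0.1]$. This proves the claim.

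## 6. Proofs

The letters $c$ and $C$ denote positive constants that do not depend on $n$, $b$ or $\theta$.

### 6.1. An exact identity

Let $g(y)=y^{-1/2}$ for $y>0$, and $g(y)=0$ otherwise. The following identity turns Shao's union of half-planes into an integral. A related device, averaging half-space events and inverting an Abel transform, is used for Hotelling's statistic by Jing, Liu, Wang and Zhou (2026).

**Proposition 6.1.** *For every $F$, $n$ and $y>0$,*
$$H(y):=\frac{P(S_n>\sqrt y\,V_n)}{\sqrt y}=\frac1\pi\int_0^\infty Eg(Z_\theta-y)\,\frac{d\theta}\theta .$$

*Proof.* If $S_n\le\sqrt yV_n$, then $Z_\theta\le y$ for all $\theta>0$. Otherwise $Z_\theta-y=V_n^2(\theta-\theta_-)(\theta_+-\theta)$, where $0<\theta_-<\theta_+$ and $\theta_-\theta_+=y/V_n^2$. In that case
$$\int_0^\infty g(Z_\theta-y)\frac{d\theta}\theta=\frac{\pi}{V_n\sqrt{\theta_-\theta_+}}=\frac\pi{\sqrt y}.$$
Take expectations. □

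Put $g_\eta(y)=\int_0^1g(y+\eta s)\,ds$. For $0<|\eta|<N$ let
$$P^\eta=x\int_0^1H(N-\eta s)\,ds=\frac x\pi\int_0^\infty Eg_\eta(Z_\theta-N)\frac{d\theta}\theta .$$
Since $H$ is nonincreasing, for $\eta>0$ we have
$$P^{-\eta}\le P_n(b)\le P^\eta,\qquad 0\le g_{\pm\eta}(y)\le2\eta^{-1/2}\mathbf 1\{y>-\eta\}. \tag{6.1}$$

The function $g_\eta$ is continuous. Its Laplace transform is $\sqrt{\pi/z}\,q(\eta z)$, where $q(z)=(e^z-1)/z$, and this is integrable on vertical lines. Fourier inversion gives, for any $t>0$,
$$Eg_\eta(Z_\theta-N)=\frac1{2\sqrt\pi}\int_{\mathbb R}z^{-1/2}q(\eta z)\,Ee^{z(Z_\theta-N)}\,ds,\qquad z=t+is. \tag{6.2}$$

### 6.2. A general estimate

For $\theta\in U$ let $W=t(\theta)(\xi_\theta-\beta)$ and $\varphi(u)=\tilde Ee^{iuW}$. Also let $J_-(\theta)=J(\theta,\beta-\beta\varepsilon/2)$, so that $J(\theta,\beta/2)\le J_-(\theta)\le J(\theta)$.

Call $B\subset(0,1)$ *regular* if there are constants $\delta_0,c,C,m>0$ such that the following hold for all $b\in B$.

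- **(R1)** If $\theta\in D(\delta_0)$, then $\theta\in U$ and
$$c\le\varepsilon t(\theta)\le C,\qquad c\beta\le\tilde EW^2\le C\beta,\qquad\tilde EW^4\le C\beta .$$
If $\theta\notin D(\delta_0)$, then $t\beta-\kappa(t,\theta)\ge I+\delta_0\beta$ for some $t\in[0,C/\varepsilon]$.
- **(R2)** $\int_0^\infty\exp\{-m(J_-(\theta)-I)/\beta\}\,d\theta/\theta\le C$.
- **(R3)** For each $\delta>0$, $\int_{D(\delta)}d\theta/\theta\ge c(\delta)>0$.

Condition (R1) persists when $\delta_0$ is decreased. By (R1) and (R3), for $\delta\le\delta_0$,
$$\hat P_n(b)\ge c(\delta)\,\varepsilon^{-1/2}e^{-nI-\delta N/2}. \tag{6.3}$$
By (R2), $\int_{D(\delta_0)}d\theta/\theta\le C$. Hence a change of $\delta$ multiplies $\hat P_n$ by $1+O(e^{-cN})$.

For $L\in[2,\infty]$ we also consider the condition

- **(S$_L$)** For some $c_1>0$, $\;1-|\varphi(u)|^2\ge c_1\beta$ whenever $1\le|u|\le L$, $\theta\in D(\delta)$ and $b\in B$.

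**Proposition 6.2.** *Let $B$ be regular, let $\delta\le\delta_0$, and assume (S$_L$). For $b\in B$, $N\ge\max(m,2)$ and $1/N\le h\le1/2$,*
$$|P_n(b)/\hat P_n(b)-1|\le C(h+h^{-1}L^{-1/2})+C'e^{-c'N}.$$
*The constant $C$ depends only on the constants in (R1). The constants $C'$ and $c'$ do not depend on $n$, $b$ or $h$.*

*Proof.* By (6.1) it suffices to estimate $P^\eta$ for $\eta=\pm h\varepsilon$.

Suppose first that $\theta\notin D(\delta)$. By Chernoff's inequality, $P(Z_\theta>N-|\eta|)$ is at most $Ce^{-nI-\delta N}$, using (R1). It is also at most $e^{-nJ_-(\theta)}$. Take the geometric mean of these bounds with weights $1-m/N$ and $m/N$:
$$P(Z_\theta>N-|\eta|)\le Ce^{-nI-\delta N}e^{-m(J_-(\theta)-I)/\beta}.$$
By (6.1) and (R2), these $\theta$ contribute at most $CN\varepsilon^{-1/2}e^{-nI-\delta N}$ to $P^\eta$. By (6.3) this is $O(e^{-c'N})\hat P_n$.

Now let $\theta\in D(\delta)$, and take $t=t(\theta)$ in (6.2):
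$$Eg_\eta(Z_\theta-N)=\frac{\sqrt t\,e^{-nJ(\theta)}}{2\sqrt\pi}\int A(u)\varphi(u)^n\,du,\qquad A(u)=\frac{q(\eta t(1+iu))}{\sqrt{1+iu}} . \tag{6.4}$$
Since $|\eta|t\asymp h$, we have $|A(u)|\le Ch^{-1}|u|^{-3/2}$. We split the integral into three ranges.

*Small $u$.* By (R1), $|\tilde EW^3|\le C\beta$. There is $u_0\in(0,1)$ such that, for $|u|\le u_0$, we have $|\varphi(u)|\le e^{-c\beta u^2}$ and
$$\varphi(u)^n=e^{-nt^2\sigma^2u^2/2}\Big(1-\frac{in\tilde EW^3}6u^3\Big)+O\big((Nu^4+N^2u^6)e^{-cNu^2}\big).$$
Also $A(u)=1-iu/2+O(u^2+h)$. The odd terms integrate to zero, so this range contributes
$$\frac{\sqrt{2\pi}}{\sqrt n\,t\sigma}\{1+O(h)\},\qquad\text{where }\sqrt n\,t\sigma\asymp\sqrt N .$$

*Intermediate $u$.* Every characteristic function satisfies
$$1-|\varphi(2u)|^2\le4(1-|\varphi(u)|^2). \tag{6.5}$$
So (S$_L$) extends to $u_0\le|u|\le L$, and this range contributes $O(h^{-1}e^{-c'N})$.

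*Large $u$.* The function $\psi=|\varphi|^{2\lfloor n/2\rfloor}$ is a nonnegative characteristic function. The triangle $\tau(u)=(1-|u|/u_0)_+$ has a nonnegative Fourier transform. Hence, for every real $a$,
$$\int\tau(u-a)\psi(u)\,du\le\int\tau(u)\psi(u)\,du\le CN^{-1/2}.$$
Summing over intervals of length $u_0$, we find that $|u|>L$ contributes at most $Ch^{-1}L^{-1/2}N^{-1/2}$.

Thus (6.4) equals $e^{-nJ}/(\sqrt{2tn}\,\sigma)$ with the stated relative error. Multiply by $x/\pi$ and integrate over $D(\delta)$. □

### 6.3. Proofs of Theorems 4.1–4.4

*Proof of Theorem 4.1.* By Lemmas A.2–A.4, $B$ is a union of at most three regular sets on which (S$_\infty$) holds. Apply Proposition 6.2 with $h=1/N$. □

*Proof of Theorem 4.2.* (b) By Lemma A.3, for each $L<\infty$, condition (S$_L$) holds for all small $b$. By Proposition 6.2, the upper limit of the relative error is at most $C(h+h^{-1}L^{-1/2})$. Let $L\to\infty$ and then $h\to0$.

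(a) Suppose that $\xi_\theta$ is nonlattice at every minimizer of $J$. By Lemma A.2, the sets $D(\delta)$ are compact subsets of $U$ for small $\delta$, and they shrink to the set of minimizers. By continuity, for each $L<\infty$, condition (S$_L$) holds once $\delta$ is small enough. The choice of $\delta$ is asymptotically immaterial, so the argument for (b) applies.

It remains to count the other values of $b$. Take three support points $y_1,y_2,y_3$. If $\xi_\theta$ is lattice, then
$$\frac{(y_1-y_2)(2-\theta(y_1+y_2))}{(y_1-y_3)(2-\theta(y_1+y_3))}\in\mathbb Q\cup\{\infty\}.$$
The left side is a nonconstant Möbius function of $\theta$, so only countably many $\theta$ qualify.

Fix such a $\theta$. If it minimizes $J(\cdot,\beta)$, then $\beta=\kappa_t(t,\theta)$ for some zero $t>0$ of
$$t\mapsto E[(\theta X-\theta^2X^2)e^{t\xi_\theta}].$$
This function is analytic. It is negative for small $t$, by (2.1) and Fatou's lemma. So it has only countably many zeros. □

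*Proof of Theorem 4.3.* By Lemma A.2, the minimizers form a nonempty compact subset of $U$. Suppose that all derivatives of $J$ vanished at one of them. By analyticity, $J=I$ on a whole component of the open set $U$, which contradicts compactness. So each minimizer is isolated and has finite even order.

Laplace's method gives the first formula. When $k=1$ it gives
$$\hat P_n(b)=\frac{\phi(\sqrt nw)}{\sqrt n}\Big(\sum_j\frac1{v_j}+O(n^{-1})\Big).$$
The remaining claims follow from Theorem 4.1 and $1-\Phi(y)=\phi(y)\{y^{-1}+O(y^{-3})\}$. □

For the next two proofs, put $\mathcal L=\phi(\sqrt nw)/(\sqrt n\,v)$. Then
$$\frac{LR_n(b)}{\mathcal L}=1+\frac vwR(\sqrt nw),\qquad R(y)=\int_0^\infty e^{-s}\big(e^{-s^2/(2y^2)}-1\big)\,ds, \tag{6.6}$$
and $|y^jR^{(j)}(y)|\le Cy^{-2}$ for $y\ge1$ and $j=0,1,2$.

*Proof of Theorem 4.4.* The limit in (H2′) is strictly stable, with some index $\alpha\in(0,2]$. We use the classical convergence criteria [Feller (1971), Chapters IX and XVII]:

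- The sequences $jP(|X|>a_j)$, $jM_1(1/a_j)$ and $jM_2(1/a_j)$ have finite limits, the last one positive, and $a_{j+1}/a_j\to1$. This gives (H2).
- For bounded smooth $\psi$ with $\psi(0)=0$, we have $jE\psi(\lambda X/a_j)\to\lambda^\alpha\mathcal A\psi$, where $\mathcal A$ is the generator of the limit law evaluated at the origin.

Take $j=\lfloor1/\beta\rfloor$ and write $\theta=\mu^{1/\alpha}/a_j$. Then
$$\kappa(t,\theta)/\beta\to\mu\,\kappa_*(t),\qquad\kappa_*(t)=\mathcal A\big(e^{t(2y-y^2)}-1\big).$$
By (A.2), the left side is holomorphic and bounded on complex neighborhoods of compact subsets of $\{t,\mu>0\}$. So all its derivatives converge as well.

By the proof of Lemma A.3, for $\theta\in D(1)$ the pair $(t(\theta),\mu)$ stays in such a compact set, and $\kappa_*''\ge c$ there. On this range $J/\beta$ therefore converges, with all derivatives, to
$$J_*(\mu)=\sup_t\{t-\mu\kappa_*(t)\}.$$
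The function $J_*$ is convex, and on this range $J_*''=\kappa_*'^2/(\mu\kappa_*'')\ge c$, because $\mu\kappa_*'=1$.

Hence, for small $b$, $J$ has exactly one minimizer, it is nondegenerate, and $v\asymp w\asymp b$. Laplace's method with large parameter $N$ gives $\hat P_n=\mathcal L\{1+O(1/N)\}$ uniformly. By (6.6), the same holds for $LR_n$. Now apply Theorems 4.1 and 4.2(b).

If the limit is standard Normal, then $\kappa_*(t)=2t^2-t$ and $J_*(\mu)=(1+\mu)^2/(8\mu)$. So $w/b\to1$ and $v/b\to1$. Thus $LR_n(b)-(1-\Phi(x))\to0$ uniformly for $x$ in compact subsets of $(0,\infty)$. The same is true of $P_n(b)$, because $S_n/V_n$ is asymptotically standard Normal [Giné, Götze and Mason (1997)]. □

### 6.4. Proof of Theorem 4.5

Normalize so that $EX^2=1$. Put
$$d=b^{r-2},\qquad\ell=\tfrac14\log(1/d),\qquad\gamma=\begin{cases}bEX^3,&r>3,\\0,&r\le3.\end{cases}$$
Then $\gamma^2=O(d)$. In Steps 1–4, $b$ is small and $N\ge N_0$, with $N_0$ large.

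Say that a quantity *has an expansion* if it equals $a_0(x)+\gamma a_1(x)+O(d/N)$, where the functions $a_0,a_1$ depend on neither $n$ nor $F$. We show that $P_n/\mathcal L$ and $LR_n/\mathcal L$ have expansions, and then that the two expansions agree.

Call an error *negligible* if it is $O(de^{-(1/2+c)N})$. Since $I/\beta\to1/2$, a negligible error is $O(\mathcal Ld/N)$. Since $n=Ne^{8\ell/(r-2)}$, any error $O(n^Ce^{-c\ell N})$ is negligible.

*Step 1: a double integral.* In (6.2) take $\eta=\pm n^{-2}$, $\theta=b\lambda$ and $z=\zeta/(2\lambda)$, where $\zeta=1+i\omega$. This gives
$$P^\eta=\frac x{(2\pi)^{3/2}}\int_0^\infty\!\!\int_{\mathbb R}\zeta^{-1/2}\lambda^{-3/2}q(\eta z)\,e^{N\Psi}\,d\omega\,d\lambda,$$
where
$$\Psi=\beta^{-1}\log Ee^{\zeta(bX-\lambda b^2X^2/2)}-\frac\zeta{2\lambda}.$$

Let $\mathcal D=\{|\omega|\le\ell,\ 1/\ell\le\lambda\le\ell\}$ and $\Omega=|\zeta|^4(1+\lambda)^4e^{1/(2\lambda)}$. Expand $e^{\zeta(y-\lambda y^2/2)}$ in $y$, to order three if $r>3$ and to order two otherwise. Treating $|y|\le1$ and $|y|>1$ separately, we see that the remainder is $O(\Omega|y|^r)$. On $\mathcal D$ we have $d\,\Omega\to0$ uniformly, and therefore
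$$\Psi=\Psi_0+\gamma\Psi_1+O(d\,\Omega), \tag{6.7}$$
where
$$\Psi_0=\frac{\zeta^2}2-\frac\zeta2\Big(\lambda+\frac1\lambda\Big),\qquad\Psi_1=\frac{\zeta^3}6-\frac{\zeta^2\lambda}2 .$$
The same expansion holds, with remainder $O(d)$, on a fixed complex neighborhood of $(\zeta,\lambda)=(1,1)$. Note that
$$\operatorname{Re}\Psi_0=-\tfrac12-\Xi,\qquad\Xi=\tfrac12(\omega^2+\lambda+\lambda^{-1}-2).$$

*Step 2: the complement of $\mathcal D$ is negligible.* For $\lambda>\ell$, (A.4) gives $J_-\ge c\beta\ell$. For $\lambda<1/\ell$, use the inequality
$$e^{t\xi_\theta}\le1+2y+Cy^2+e^t|y|^r,\qquad y=t\theta X,$$
with $t=\ell$. It gives $\kappa(\ell,\theta)\le C\beta$, so again $J_-\ge c\beta\ell$. By (6.1), Chernoff's inequality and (R2), all these $\lambda$ contribute $O(xn\,e^{-c\ell(N-m)})$.

Now let $1/\ell\le\lambda\le\ell$. The law tilted by $e^{bX-\lambda b^2X^2/2}$ tends to $F$ in total variation, uniformly in $\lambda$. By (H1) and (6.5), the tilted characteristic function of $X-\theta X^2/2$ at the point $b\omega$ has modulus at most $\exp\{-c\min(b^2\omega^2,1)\}$. Also $\Psi\le0$ at $\omega=0$. Thus $|e^{N\Psi}|\le e^{-c\ell^2N}$ for $|\omega|>\ell$. The integral of the modulus of the other factors is $O(n^C)$.

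*Step 3: a neighborhood of the saddlepoint.* Near $(1,1)$,
$$\Psi_0=-\tfrac12-\tfrac12\{\omega^2+(\lambda-1)^2\}+\text{terms of order at least three}.$$
Fix a small absolute constant $\varrho$, and let $\mathcal D_0=\{|\omega|\le\varrho,\ |\lambda-1|\le\varrho\}$.

Let $\chi$ be any holomorphic function of small supremum norm on the polydisc of radius $3\varrho$. Then $\Psi_0+\chi$ has a unique critical point near $(1,1)$, which depends holomorphically on $\chi$. Let $\Psi^*(\chi)$ be the critical value. Let $\nu(\chi)$ be the value there of $\zeta^{1/2}\lambda^{3/2}(-\det)^{1/2}$, where $\det$ is the Hessian determinant in $(\zeta,\lambda)$.

By Cauchy's theorem, translate the square $\mathcal D_0$ so that it is centered at the critical point. On the connecting faces, $\operatorname{Re}(\Psi_0+\chi-\Psi^*)\le-c$. On the translated square this real part is at most $-|y|^2/4$, where $y$ is the displacement from the center. Laplace's method gives
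$$\frac x{(2\pi)^{3/2}}\iint_{\mathcal D_0}\zeta^{-1/2}\lambda^{-3/2}e^{N(\Psi_0+\chi)}\,d\omega\,d\lambda=\frac{e^{N\Psi^*(\chi)}}{\sqrt{2\pi}\,x\,\nu(\chi)}\{1+\mathcal R_N(\chi)\},$$
with $|\mathcal R_N(\chi)|\le C/N$ uniformly in $\chi$. The remainder is holomorphic in $\chi$. Cauchy's estimates therefore give
$$\mathcal R_N(\chi)=\mathcal R_N(0)+\mathcal R_N'(0)\chi+O(\|\chi\|^2/N),\qquad\|\mathcal R_N'(0)\|\le C/N .$$

Apply this with $\chi=\Psi-\Psi_0+N^{-1}\log q(\eta z)=\gamma\Psi_1+O(d)$. It follows that $1+\mathcal R_N(\chi)$ has an expansion. Removing the term $N^{-1}\log q$ from $\Psi^*$ and $\nu$ costs a factor $1+O(n^{-2})$, and $n^{-2}\le d/N$. Call the resulting leading factor $\mathcal L'$.

The critical point of $\Psi$ is $\zeta=1+\gamma/2+O(d)$, $\lambda=1-\gamma/2+O(d)$. At this point $\Psi_{\zeta\zeta}=1+O(d)$, $\Psi_{\lambda\lambda}=-\zeta\lambda^{-3}+O(d)$ and $\Psi_{\zeta\lambda}^2=O(d)$. Hence
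$$\Psi^*=-\tfrac12-\gamma/3+O(d),\qquad\nu=1+\gamma/2+O(d). \tag{6.8}$$

*Step 4: the region $\mathcal D\setminus\mathcal D_0$.* Here $\Xi\ge c$ and $q(\eta z)=1+O(d)$. By (6.7), with $o(1)$ referring to $b\to0$,
$$e^{N\Psi}=e^{N\Psi_0}\{1+N\gamma\Psi_1+O(N^2d\,\Omega^2e^{o(1)N})\}.$$
The function $\Omega^2\lambda^{-3/2}e^{-3\Xi}$ is integrable on the half-plane, so the remainder is negligible.

Outside $\mathcal D$ we have $\Xi\ge c\ell$. The first two terms may therefore be integrated over the entire complement of $\mathcal D_0$, with negligible error. The result is $e_0(x)+\gamma e_1(x)$, where the functions $e_j=O(e^{-(1/2+c)N})$ depend on neither $n$ nor $F$. By (6.8),
$$1/\mathcal L'=\sqrt{2\pi}\,xe^{N/2}\{1+\gamma(N/3+1/2)+O(N^2de^{o(1)N})\}.$$
So $(e_0+\gamma e_1)/\mathcal L'$ has an expansion.

The expansions obtained do not depend on the sign of $\eta$. By (6.1), $P_n/\mathcal L'$ has an expansion, and it equals $1+O(1/N)$.

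Fix $b$, let $n\to\infty$, and compare with $P_n\sim\mathcal L$ from Theorem 4.4. This gives $w=b\sqrt{-2\Psi^*}$ and $v=b\nu$. Thus $\mathcal L'=\mathcal L$ and
$$w/b=1+\gamma/3+O(d),\qquad v/b=1+\gamma/2+O(d). \tag{6.9}$$
By (6.6) and (6.9), $LR_n/\mathcal L$ has an expansion too. Consequently
$$\{P_n(b)-LR_n(b)\}/\mathcal L=d_0(x)+\gamma\,d_1(x)+O(d/N), \tag{6.10}$$
where $d_0$ and $d_1$ depend on neither $n$ nor $F$.

*Step 5: identification.* Suppose that $r=4$ and that $F$ has an absolutely continuous component. Hall (1987) proved that, uniformly in $y$,
$$P(T_n\le y)=\Phi(y)+\frac{EX^3}{6\sqrt n}(2y^2+1)\phi(y)+O(1/n).$$
For bounded $x$, the threshold for $T_n$ is $x+O(1/n)$. On the other hand, (6.9) gives, uniformly for bounded $x>0$,
$$LR_n(b)=1-\Phi(x)-\frac{EX^3}{6\sqrt n}(2x^2+1)\phi(x)+O(1/n).$$
Hence
$$P_n(b)-LR_n(b)=O(1/n)\quad\text{uniformly for bounded }x>0. \tag{6.11}$$

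Apply (6.10) and (6.11) to the centered exponential law, for which $\gamma=2x/\sqrt n$. Fix a large $x$ and let $n\to\infty$. It follows that $d_0(x)=d_1(x)=0$.

These functions do not depend on $F$. So for every law in the theorem, (6.10) gives relative error $O(d/N)=O(n^{-1}b^{r-4})$. The last assertion of the theorem follows by using (6.11) for $N\le N_0$. □

## Appendix: Some lemmas on the tilted laws

**Lemma A.1.** *(i) $\int_0^\infty e^{-4J_-(\theta)/\beta}\,d\theta/\theta\le2^{4/\beta}\log(16/\beta)$.*

*(ii) If $\theta\notin U$, then $J(\theta)>\inf_UJ$.*

*Proof.* (i) Let $p(\theta)=P(\xi_\theta>\beta/4)$. Then $Ee^{t(\xi_\theta-\beta/2)}\le e^{-t\beta/4}(1+pe^t)$. Taking $e^t=1/p$, or $t\to\infty$ if $p=0$, gives $e^{-J_-}\le2p^{\beta/4}$. The event $\xi_\theta>\beta/4$ forces $\beta/8<\theta X<2$. Hence $\int p(\theta)\,d\theta/\theta\le\log(16/\beta)$.

(ii) Here $J(\theta)=-\log p$ with $p=P(\xi_\theta=\beta)<1$. We may assume that $p>0$.

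For a compactly supported law $\nu$ with moments $m_1>0$ and $m_2$, put
$$\rho(\nu)=m_1^2/m_2=\max_{\theta'}E_\nu\xi_{\theta'}.$$
If $\rho(\nu)>\beta$, the maximizing $\theta'$ satisfies $J(\theta')\le\mathrm{KL}(\nu|F)$ by Jensen's inequality, where KL denotes relative entropy. If also $\nu\ll F$, then $\theta'\in U$. So it suffices to find $\nu$ with $\rho(\nu)>\beta$ and $\mathrm{KL}(\nu|F)<-\log p$.

Let $\nu_0$ be $F$ conditioned on $\{\xi_\theta=\beta\}$, a set of two positive points. Every law on this set satisfies
$$\rho-\beta=(\theta m_1-\beta)^2/(\theta^2m_2).$$
If $\rho(\nu_0)>\beta$, put $\nu_s=\nu_0$. Otherwise $\nu_0$ has two atoms, and we obtain $\nu_s$ by moving mass $s$ from one to the other. In both cases, for small $s$,
$$\rho(\nu_s)\ge\beta+cs^2,\qquad\mathrm{KL}(\nu_s|F)\le-\log p+Cs^2 .$$

Let $\nu'$ be $F$ conditioned on a bounded subset of $\{\xi_\theta\ne\beta\}$ of positive probability. Put $\nu=(1-c's^2)\nu_s+c's^2\nu'$. For small $c'$ we have $\rho(\nu)>\beta$. For small $s$,
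$$\mathrm{KL}(\nu|F)\le-\log p+Cs^2+c's^2\log s^2<-\log p .\qquad\square$$

**Lemma A.2.** *Every compact $B\subset(0,1)$ is regular, and the sets $D(\delta_0)$ are compact. Under (H1), condition (S$_\infty$) holds.*

*Proof.* The function $I$ is finite and monotone, hence bounded on $B$. For fixed $t$, dominated convergence gives $\limsup\kappa(t,\theta)\le0$ as $\theta\to0$ or $\infty$. So there are $T_1$ and a compact interval $\Theta\subset(0,\infty)$ such that $T_1\beta-\kappa(T_1,\theta)>I+1$ off $\Theta$. By Fatou's lemma and compactness, there is $t_0>0$ with $\kappa_t(t_0,\theta)<0$ on $\Theta$.

We claim that, for some $T\ge T_1$ and $\delta_0\le1$,
$$\kappa_t(T,\theta)\le\beta\quad\text{implies}\quad T\beta-\kappa(T,\theta)>I+\delta_0 .$$
Otherwise there are $T_j\to\infty$, $\beta_j\to\beta$ and $\theta_j\to\theta\in\Theta$ such that $t\beta_j-\kappa(t,\theta_j)$ is nondecreasing on $[0,T_j]$ and at most $I(\beta_j)+1/j$ there. In the limit, $\theta\notin U$ and
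$$J(\theta)\le\limsup_j I(\beta_j)\le\inf_UJ .$$
The last inequality holds because $J(\theta',\cdot)$ is continuous at $\beta$ for $\theta'\in U$. This contradicts Lemma A.1(ii).

Thus $(t(\theta),\theta)\in[t_0,T]\times\Theta$ on the closed set $D(\delta_0)$. Since $E\xi_\theta<0$, we have $\kappa_{tt}>0$ wherever $\kappa_t>0$. Now (R1) follows by compactness, and (R2) follows from Lemma A.1(i).

The function $\max_{t_0\le t\le T}\{t\beta-\kappa(t,\theta)\}$ is Lipschitz on $\Theta$, uniformly in $b$. It equals $J$ wherever either of the two is at most $I+\delta_0$. This gives (R3).

Under (H1), $|Ee^{iuW}|\le\rho<1$ for $|u|\ge1$, uniformly on $D(\delta_0)$. For each $K$, the tilted laws dominate $c_KF$ on $[-K,K]$. Therefore
$$1-|\varphi(u)|\ge c_K\{1-\rho-2P(|X|>K)\},$$
which is positive for large $K$. □

**Lemma A.3.** *Under (H2), some interval $(0,b_0]$ is regular with $\delta_0=1$, and $I\asymp\beta$ on it. For each $L<\infty$, condition (S$_L$) holds for all small $b$. Under (H1), so does (S$_\infty$).*

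*Proof.* Let $Q(\theta)=E\min(\theta^2X^2,1)$, so that $\theta Q'=2M_2$ almost everywhere. By (H2), $M_2\ge cQ$ and $|M_1|\le CQ$ on some interval $(0,\theta_1]$. After decreasing $\theta_1$, the following three facts hold for $\theta\le\theta_1$.

First, for some $\alpha_0>0$,
$$\lambda^{\alpha_0}Q(\theta)\le Q(\lambda\theta)\le\lambda^2Q(\theta),\qquad1\le\lambda\le\theta_1/\theta. \tag{A.1}$$
Second, if $\psi(0)=0$, then
$$|E\psi(\theta X)|\le C\Big(\sup_{\mathbb R}|\psi|+|\psi'(0)|+\sup_{[-1,1]}|\psi''|\Big)Q(\theta). \tag{A.2}$$
Third, for an independent copy $X'$ of $X$,
$$E[\theta^2(X-X')^2;|\theta X|\le1,|\theta X'|\le1]=2(M_0M_2-M_1^2)\ge cQ(\theta). \tag{A.3}$$
Define $\theta_b$ by $Q(\theta_b)=\beta$.

*Step 1: bounds on $\kappa$.* With $t=s^2$ and $y=s\theta X$, we have $t\xi_\theta=2sy-y^2$. Compare with the functions of $y$ obtained at $s=0$, and apply (A.2) to the differences. For $s\le1$ and $s\theta\le\theta_1$, this shows that both $Ee^{t\xi_\theta}-1$ and $E[t\xi_\theta e^{t\xi_\theta}]$ are at most $(-c+Cs)Q(s\theta)$.

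Take $s=s_0\min(1,\theta_1/\theta)$ with $s_0$ small, and put $t_0=s_0^2$. Then $\kappa_t(t_0,\theta)<0$ for $\theta\le\theta_1$, and
$$\min_{t\le t_0}\kappa(t,\theta)\le-cQ(\min(\theta,\theta_1))\qquad\text{for all }\theta>0. \tag{A.4}$$
Also, (A.2) gives
$$\kappa(t,\theta)\le Ce^{2t}Q(\theta),\qquad t\ge0,\ \theta\le\theta_1. \tag{A.5}$$

*Step 2: $I\le C\beta$.* Esseen's (1968) concentration inequality states that
$$\sup_aP(a\le S_j\le a+1/\theta)\le C\{jE\min(\theta^2(X-X')^2,1)\}^{-1/2}.$$
Choose $\vartheta$ with $Q(\vartheta)=1/j$. By (A.1) and (A.3), for fixed $K\ge1$ and large $j$,
$$P(0<\vartheta S_j\le1/K)\le CK^{-\alpha_0/2},\qquad P(\vartheta V_j>K)\le jQ(\vartheta/K)\le K^{-\alpha_0}.$$
Take $K$ large. By the second part of (H2), with probability at least $c$ we have $\vartheta S_j>1/K$ and $\vartheta V_j\le K$. On this event, $2\theta S_j-\theta^2V_j^2\ge K^{-4}$ for $\theta=\vartheta/K^3$. With $j=\lfloor K^{-4}/\beta\rfloor$, Chernoff's inequality gives $c\le e^{-jJ(\theta)}$. Hence $I\le C\beta$.

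*Step 3: (R2).* For $\theta\le\theta_b$, use (A.5) with $e^{2t}=\beta/Q(\theta)$ to get
$$J_-/\beta\ge(\alpha_0/4)\log(\theta_b/\theta)-C.$$
For $\theta_b\le\theta\le\theta_1$, (A.4) gives $J_-/\beta\ge c(\theta/\theta_b)^{\alpha_0}$. These two ranges contribute a bounded amount to the integral in (R2).

For $\theta\ge\theta_1$, (A.4) gives $J_-\ge c$. By Lemma A.1(i), this range contributes at most $Ce^{-(m-4)c/\beta}2^{4/\beta}\log(16/\beta)$. This is bounded if $m$ is large.

*Step 4: (R1) and (R3).* By (A.4), (A.5) and Step 2, there are $T_1$ and $C_1$ such that
$$\max_{t\le T_1}\{t\beta-\kappa(t,\theta)\}>I+\beta\qquad\text{for }\theta\notin\Theta:=[\theta_b/C_1,C_1\theta_b].$$
Together with (A.4), this also gives $I\ge c\beta$.

Fix $T$, and let $\theta\in\Theta$ and $t_0\le t\le T$. By (A.2), the quantities $\kappa$, $\kappa_t$, $\kappa_{tt}$, $\theta\kappa_\theta$ and $E\xi_\theta^4e^{t\xi_\theta}$ are all $O(\beta)$. On the event $(1+t)|\theta X|\le1$ we have $|\xi_\theta|\ge|\theta X|$ and $t\xi_\theta\ge-3$. Hence, for small $b$,
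$$\kappa_{tt}\ge\frac{cM_2((1+t)\theta)}{(1+t)^2}-O(\beta^2)\ge\frac{c_2\beta}{(1+t)^2},$$
where $c_2$ does not depend on $T$.

If $\kappa_t(T,\theta)\le\beta$, then
$$T\beta-\kappa(T,\theta)\ge T\kappa_t(T,\theta)-\kappa(T,\theta)\ge\int_{t_0}^Tt\kappa_{tt}\,dt>I+\beta,$$
provided $T$ was chosen large. Otherwise $t(\theta)\in[t_0,T]$. This proves (R1). Condition (R3) follows as in Lemma A.2, since $\kappa/\beta$ is uniformly Lipschitz in $\log\theta$.

*Step 5: the characteristic function.* Let $\theta\in D(1)$ and $|u|\ge1$. Put $s=t(\theta)u$ and $\theta'=2\theta\max(1,|s|)$, and let $\xi_\theta'$ be formed from $X'$.

Suppose that $\theta'\le\theta_1$. On the event $|\theta'X|\le1$, $|\theta'X'|\le1$, the tilted density is bounded below. On the same event, the quantity
$$|s(\xi_\theta-\xi'_\theta)|=|s|\theta\,|X-X'|\,|2-\theta X-\theta X'|$$
lies between $t_0\theta'|X-X'|/2$ and $3$. By (A.3),
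$$1-|\varphi(u)|^2=\tilde E\{1-\cos s(\xi_\theta-\xi_\theta')\}\ge cQ(\theta')\ge c\beta .$$
For small $b$, this covers all $|u|\le L$.

If $\theta'>\theta_1$, then $2|s|\theta>\theta_1$ for small $b$. Under (H1) this gives $|Ee^{is\xi_\theta}|\le1-c$. The tilted laws tend to $F$ in total variation, uniformly as $b\to0$. So (S$_\infty$) follows. □

The Gaussian limit in the last lemma appears in Chi (2007) at continuity points of the density.

**Lemma A.4.** *Under (H3), some interval $[b_1,1)$ is regular and satisfies (S$_\infty$).*

*Proof.* Let $f_*(\theta)=\theta^{-1}f(1/\theta)$ and $A_*=\operatorname{ess\,sup}f_*\in(0,\infty)$. Put $Y=(1-\theta X)/\sqrt\varepsilon$ and $t=s/\varepsilon$, so that $t(\xi_\theta-\beta)=s(1-Y^2)$. Then
$$e^{-J(\theta)}=\sqrt\varepsilon\,\inf_sG(s),\qquad G(s)=\varepsilon^{-1/2}Ee^{s(1-Y^2)}.$$

On $|y|\le\varepsilon^{-1/4}$, the measure $\varepsilon^{-1/2}P(Y\in dy)$ has density
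$$f_{\varepsilon,\theta}(y)=\theta^{-1}f((1-\sqrt\varepsilon y)/\theta)\le A_*/(1-\varepsilon^{1/4}).$$
The event $|Y|>\varepsilon^{-1/4}$ contributes $o(1)$ to $G(s)$, even with a polynomial weight in $Y$. This holds uniformly in $\theta$ and locally uniformly in $s>0$.

If $1/\theta$ is a Lebesgue point of $f$, then $G(s)\to f_*(\theta)e^s\sqrt{\pi/s}$. The limit is smallest at $s=1/2$. By convexity of $G$, (5.1) holds for almost every $\theta$. The convergence is uniform when the functions $f_*$ are uniformly bounded and uniformly equicontinuous in $\log\theta$, as in Section 5.

Also $G(1/2)\le(A_*+o(1))\sqrt{2\pi e}$ uniformly in $\theta$. Hence
$$e^{-I}\sim A_*\sqrt{2\pi e\varepsilon}.$$
Fatou's lemma now gives (R3) for $b$ near $1$, and Lemma A.2 gives it for the remaining $b$.

Next consider any sequence with $\varepsilon\to0$ along which
$$t\beta-\kappa(t,\theta)\le I+o(1)\qquad\text{at }t=1/(2\varepsilon).$$
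Then $G(1/2)\to A_*\sqrt{2\pi e}$. Since $f_{\varepsilon,\theta}\le A_*+o(1)$, it follows that $f_{\varepsilon,\theta}\to A_*$ locally in $L^1$. Thus $G(s)\to A_*e^s\sqrt{\pi/s}$ for all $s>0$.

By convexity, $\theta\in U$ eventually and $\varepsilon t(\theta)\to1/2$. The tilted law of $Y$ tends to $\mathcal N(0,1)$ in total variation and with all moments. Since $W=\varepsilon t(\theta)(1-Y^2)$, the bounds in (R1) and (S$_\infty$) hold eventually, with absolute constants.

Arguing by contradiction, we obtain $\delta_0$ and $b_1$ with the following property. For $b\ge b_1$ and every $\theta$, either these bounds hold, or $t\beta-\kappa(t,\theta)>I+\delta_0$ at $t=1/(2\varepsilon)$. This proves (R1) and (S$_\infty$).

For (R2), let $p(\theta)=\varepsilon^{-1/2}E[e^{-Y^2};|Y|\le\varepsilon^{-1/4}]$. Then $p\le C$, and $\int p\,d\theta/\theta\le C$ by Fubini's theorem. Taking $t=1/\varepsilon$ gives
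$$e^{I-J_-(\theta)}\le Cp(\theta)+C\varepsilon^{-1/2}e^{-1/\sqrt\varepsilon}\le C.$$
Consequently
$$e^{5(I-J_-)/\beta}\le Cp(\theta)+C\varepsilon^{-1/2}e^{-1/\sqrt\varepsilon}\,e^{4I/\beta}\,e^{-4J_-/\beta}.$$
The factor $e^{4I/\beta}$ grows only polynomially in $1/\varepsilon$. Lemma A.1(i) therefore gives (R2) with $m=5$. □

## References

Borovkov, K. (2025). On large deviation probabilities for self-normalized sums of random variables. arXiv:2501.12480.

Chi, Z. (2007). On the asymptotic of likelihood ratios for self-normalized large deviations. arXiv:0709.1506.

Daniels, H. E. and Young, G. A. (1991). Saddlepoint approximation for the Studentized mean, with an application to the bootstrap. *Biometrika* **78** 169–179.

Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **2**, 2nd ed. Wiley, New York.

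Gao, L., Shao, Q.-M. and Shi, J. (2022). Refined Cramér type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and Winsorized mean. arXiv:2107.13205.

Giné, E., Götze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? *Ann. Probab.* **25** 1514–1531.

Hall, P. (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. *Ann. Probab.* **15** 920–931.

Jing, B.-Y., Liu, Y., Wang, S. and Zhou, W. (2026). A geometric proof of multivariate self-normalized moderate deviations via ridge regularization. arXiv:2611.05822.

Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* **31** 2167–2215.

Jing, B.-Y., Shao, Q.-M. and Zhou, W. (2004). Saddlepoint approximation for Student's $t$-statistic with no moment conditions. *Ann. Statist.* **32** 2679–2711.

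Jing, B.-Y., Shao, Q.-M. and Zhou, W. (2008). Towards a universal self-normalized moderate deviation. *Trans. Amer. Math. Soc.* **360** 4263–4285.

Shao, Q.-M. (1997). Self-normalized large deviations. *Ann. Probab.* **25** 285–328.

Wang, Q. (2005). Limit theorems for self-normalized large deviation. *Electron. J. Probab.* **10** 1260–1285.

Zhou, W. (2004). Saddlepoint approximations for Student's $t$-statistic without moment conditions. Ph.D. thesis, Hong Kong University of Science and Technology.

Zhou, W. and Jing, B.-Y. (2006). Tail probability approximations for Student's $t$-statistics. *Probab. Theory Related Fields* **136** 541–559.
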